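\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kk}{\Bbbk}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}

\title{On the Constant in the $P(t)$--adic Littlewood Conjecture\\ in Odd Characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The $P(t)$--adic Littlewood Conjecture is known to fail for every irreducible polynomial $P(t)$ over every field of odd characteristic. The strength of a counterexample is measured by the infimum which the conjecture predicts to be zero. For the counterexamples obtained so far over finite fields, this infimum is exponentially small in $d=\deg P(t)$.

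\medskip\noindent The exponential decay is shown to be unnecessary. Over every finite field of odd order $q$ and for every $P(t)$, there is a counterexample whose infimum is at least $2^{-8}(5d)^{-1/\log_2 q}$. When $q\ge 3\ell^4d$, where $\ell$ is the characteristic, the infimum can be made equal to $1/2$, which is optimal.

\medskip\noindent These results follow from a transference principle from $t$ to $P(t)$, valid in all characteristics, in which the degrees of the partial quotients grow logarithmically rather than linearly with $d$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Littlewood Constants over Function Fields}

The $p$--adic Littlewood Conjecture of de Mathan and Teuli\'e~\cite{dMT} predicts that no real number $\alpha$ has all its multiples $p^j\alpha$ ($j\ge 0$) uniformly badly approximable. The present work deals with the quantitative side of its function field analogue, which originates in the same paper.

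Let $\K$ be a field. The degree of a Laurent series $\Gamma\in\K((t^{-1}))$ is the largest exponent of $t$ occurring in it, and its norm is $|\Gamma|=2^{\deg\Gamma}$. Its fractional part $\langle\Gamma\rangle$ consists of the terms with negative exponents. Given an irreducible polynomial $P\in\K[t]$ and a nonzero $Q\in\K[t]$, set $|Q|_P=|P|^{-j}$, where $P^j$ is the exact power of $P$ in $Q$. The \emph{$P$--adic Littlewood constant} of $\Gamma$ is
\begin{equation}\label{defm}
\m_P(\Gamma)\;=\;\inf_{Q\in\K[t]\setminus\{0\}}\;|Q|\cdot|Q|_P\cdot|\langle Q\,\Gamma\rangle|.
\end{equation}
The \emph{$P(t)$--adic Littlewood Conjecture} ($P(t)$--LC) is the assertion that $\m_P(\Gamma)=0$ for all $\Gamma$.

The inequality $\m_P(\Gamma)\ge 2^{-h}$ means that $\Gamma$ is irrational and that, for every $j\ge 0$, all the partial quotients of $\langle P^j\Gamma\rangle$ have degree at most $h$. The choice $Q=1$ shows that one always has
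\begin{equation}\label{upper}
\m_P(\Gamma)\;\le\;1/2 .
\end{equation}
Over an infinite field the conjecture is false~\cite{dMT}, and equality in~\eqref{upper} is easily achieved (see Remark~\ref{infinite}). The problem is therefore one about finite fields.

\subsection{The State of the Art}

The first counterexample over a finite field is due to Adiceam, Nesharim and Lunnon~\cite{ANL}, for $P=t$ in characteristic $3$. Garrett and Robertson~\cite{GR} then treated characteristics $5$, $7$ and $11$, also with the help of a computer. The passage to other polynomials rests on a theorem of Robertson~\cite{R}: with $d=\deg P$,
\begin{equation}\label{robertson}
\m_t(\Lambda)=2^{-w}\qquad\Longrightarrow\qquad\m_P\big(\Lambda(P)\big)=2^{-wd}.
\end{equation}

Adiceam and Badziahin~\cite{AB} proved that the paperfolding series has $w=4$ in every characteristic $\ell\equiv3\pmod 4$. Their main theorem thus refutes $P(t)$--LC in these characteristics with the constant $2^{-4d}$. Lai and Sprang~\cite{LS} extended the refutation to all odd characteristics $\ell$, with the lower bound $2^{-2^{s+1}d}$, where $2^s$ is the exact power of $2$ in $\ell-1$. Badziahin, Pavlenkov and Zorin~\cite{BPZ} turned the latter construction into an uncountable family of counterexamples for $P=t$.

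In these works, polynomials of higher degree are reached only through~\eqref{robertson}. Since this relation is an equality, any counterexample obtained from it has a constant at most $2^{-d}$, however good the initial series is.

\subsection{The Main Theorem}

The following statement shows that this exponential loss can be avoided.

\begin{thm}[$P(t)$--LC fails with a large constant in odd characteristics]\label{mainthm}
Let $\K$ be a finite field of order $q$ and of odd characteristic $\ell$. Let $P\in\K[t]$ be irreducible of degree $d$.
\begin{itemize}
\item[\textbf{(a)}] For every integer $h\ge1$ such that $q^h\ge5\ell^7d$, there exists $\Theta\in\K((t^{-1}))$ with
\[
\inf_{Q\in\K[t]\setminus\{0\}}\;|Q|\cdot|Q|_P\cdot|\langle Q\,\Theta\rangle|\;\ge\;2^{-h}.
\]
\item[\textbf{(b)}] If $q\ge3\ell^4d$, there exists $\Theta\in\K((t^{-1}))$ for which this infimum takes the largest possible value, namely $1/2$.
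\end{itemize}
\end{thm}

For a given odd characteristic and a given degree, Part~(b) determines the best constant for all $P$ over all but finitely many finite fields. In Part~(a), the smallest admissible $h$ is less than $8+\log_q(5d)$, and $h=8$ is admissible when $q\ge5d$. This gives the following bounds, which do not depend on the characteristic.

\begin{coro}[Polynomial dependence on the degree]
Over any finite field of odd order $q$, and for any irreducible $P$ of degree $d$, there exists a Laurent series $\Theta$ such that
\[
\m_P(\Theta)\;\ge\;2^{-8}\,(5d)^{-1/\log_2q}\;\ge\;2^{-10}\,d^{-0.64}.
\]
When $q\ge5d$, one can achieve $\m_P(\Theta)\ge2^{-8}$.
\end{coro}

With the other common normalisation of the norm, $|t|=q$, the constant $|P|^{-4}$ of~\cite{AB} is thus replaced with $q^{-8}/(5\log_q|P|)$.

The mechanism behind Theorem~\ref{mainthm} is a substitute for~\eqref{robertson}. It applies to any counterexample to $t$--LC over a finite field.

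\begin{thm}[Transference with a logarithmic loss]\label{transfer}
Let $\kk\subset\K$ be finite fields of any characteristic, with respective orders $r$ and $q$. Assume that $\Lambda\in\kk((t^{-1}))$ satisfies $\m_t(\Lambda)\ge2^{-w}$ over $\kk$ for some integer $w\ge1$. Let $P\in\K[t]$ be irreducible of degree $d$, and let $h$ be an integer such that
\[
q^h\;\ge\;4(w+2)\,r^{3w+4}\,d .
\]
Then there exist $A,B,D\in\K[t]$ with $AD\neq0$ such that $\Theta=(A\cdot\Lambda(P)+B)/D$ satisfies $\m_P(\Theta)\ge2^{-h}$.
\end{thm}

Applied to the series of~\cite{AB} or of~\cite{LS}, Theorem~\ref{transfer} already yields the dependence on $d$ stated in Theorem~\ref{mainthm}. The factors $5\ell^7$ and $3\ell^4$ come from a more economical choice of the initial series and of the parameters.

The proof starts from $\Lambda(P)$, all of whose partial quotients have degree at least $d$. A fractional linear transformation is used to break them into small ones, and this has to be done for all the series $P^j\Lambda(P)$ at once. The key point is to take a transformation with determinant $g(P)$, where $g$ is a polynomial of bounded degree over $\kk$. Since the convergents of $P^j\Lambda(P)$ are quotients of polynomials in $P$, their numerators and denominators fall into a number of classes modulo $g(P)$ which is \emph{bounded independently of $P$}. The infinitely many conditions to be met then reduce to $O(d)$ conditions, and a counting argument shows that they are compatible.

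Several classical ideas enter this argument. That a fractional linear transformation acts on continued fractions through finitely many states is known from the work of Raney~\cite{Ra}. The counting is modelled on Korobov's logarithmic bound in Zaremba's problem~\cite{K}, whose polynomial version was studied by Niederreiter~\cite{N}. It is carried out here by averaging over all lattices with a given determinant, in the spirit of the Minkowski--Hlawka Theorem.

\subsection{On the Remaining Dependence on the Degree, and on Characteristic 2}

Theorem~\ref{mainthm} falls short of two natural statements.

The first one is the existence of an absolute lower bound, valid for all odd $q$ and all $P$. It is obtained here only in ranges of the form $d\le q^{C}$, with a bound depending on $C$. The obstacle is explicit: for the transformation $(\Lambda(P)+B)/g(P)$, the criterion of Section~\ref{sec2} requires in particular that the partial quotients of $B/g(P)$ have degree at most $h$. Removing the logarithm by this method would thus call for a simultaneous form of Zaremba's Conjecture for polynomials over a fixed finite field. (See~\cite{Sh,Z} for recent proofs of Zaremba's Conjecture over the integers.)

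Some restriction is in any case needed in Part~(b). Indeed, if $\Theta=\sum\theta_it^{-i}$ had $\m_t(\Theta)=1/2$ over $\F_3$, then $\theta_i\neq0$ and $\theta_i\theta_{i+2}\neq\theta_{i+1}^2$ would hold for all $i\ge1$. This forces $\theta_{i+2}=-\theta_i$, so that $\Theta$ would be rational.

The second statement is the failure of $P(t)$--LC over finite fields of characteristic $2$, which is not decided here. Theorem~\ref{transfer} only shows that a counterexample for $P=t$ would yield constants polynomial in $1/d$ for all $P$.

\paragraph{Organisation of the paper.} Section~\ref{sec2} reduces the problem to finding a lattice which avoids two families of short vectors (Proposition~\ref{criterion}). Section~\ref{sec3} bounds the proportion of lattices containing such a vector (Proposition~\ref{count}). Section~\ref{sec4} provides the initial series used in odd characteristics. Theorems~\ref{mainthm} and~\ref{transfer} are deduced in Section~\ref{sec5}.

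\paragraph{Notations.} The degree of $0$ is $-\infty$. Divisors and irreducible factors of a polynomial are always taken monic, and $\tau(M)$ is the number of divisors of $M$ in $\K[t]$. The substitution $\Gamma\mapsto\Gamma(P)$ is an embedding of $\K((t^{-1}))$ into itself which multiplies degrees by $d$. The steps of the longer proofs are marked with bullet points.

\section{Reduction of the Problem}\label{sec2}

\subsection{Littlewood Constants and Continued Fractions}

Extracting the power of $P$ from the polynomial $Q$ in~\eqref{defm} gives
\begin{equation}\label{defmbis}
\m_P(\Gamma)\;=\;\inf_{j\ge0}\;\inf_{Q\neq0}\;|Q|\cdot|\langle P^jQ\,\Gamma\rangle| .
\end{equation}
There is no need to require here that $P\nmid Q$, since moving a factor $P$ from $Q$ to $P^j$ cannot increase the product.

Let $\Gamma$ be an irrational Laurent series with convergents $U_n/V_n$ ($n\ge0$), where $V_0=1$. Set also $(V_{-1},U_{-1})=(0,1)$. The following facts are standard (see~\cite{Sc}): the degrees of the $V_n$ are strictly increasing and, for all $n\ge-1$,
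\begin{equation}\label{cf}
V_{n+1}U_n-V_nU_{n+1}=\pm1\qquad\text{and}\qquad\deg(V_n\Gamma-U_n)=-\deg V_{n+1}.
\end{equation}

\begin{rem}\label{infinite}
When $\K$ is infinite, the value $1/2$ is attained for every $P$. Given $\Theta=\sum_{i\ge1}\theta_it^{-i}$, let $H_{j,n}$ be the $n\times n$ Hankel determinant formed from the first $2n-1$ coefficients of $\langle P^j\Theta\rangle$, with $H_{j,0}=1$. For $n\ge1$ it depends only on $\theta_1,\dots,\theta_{jd+2n-1}$. It is affine in the last of these, with a slope equal to a nonzero multiple of $H_{j,n-1}$. Each index equals $jd+2n-1$ for finitely many pairs $(j,n)$, so the $\theta_i$ can be chosen successively in such a way that no $H_{j,n}$ vanishes. Taking $n=\deg Q+1$, this gives $|Q|\cdot|\langle P^jQ\Theta\rangle|\ge1/2$ for all $j\ge0$ and $Q\neq0$.
\end{rem}

\subsection{A Criterion in Terms of Lattices}\label{setup}

The following data are fixed until the end of Section~\ref{sec3}:
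\begin{itemize}
\item finite fields $\kk\subset\K$ of orders $r$ and $q$, and an irreducible $P\in\K[t]$ of degree $d$;
\item integers $w,h\ge1$, and a series $\Lambda\in\kk((t^{-1}))$ such that $\m_t(\Lambda)\ge2^{-w}$ over $\kk$;
\item a monic irreducible polynomial $g\in\kk[t]$ of degree $m\ge\max\{w,2\}$.
\end{itemize}
Set
\begin{equation}\label{params}
M:=g(P),\qquad N:=md-h-1,\qquad z:=\frac{N+wd}{2}=md-\frac{(m-w)d+h+1}{2}\cdotp
\end{equation}
Thus $\deg M=md$. Let $F:=\kk[t]/(g)$, a field with $r^m$ elements. The substitution $t\mapsto P$ induces a homomorphism of $\kk$--algebras
\[
\iota\;:\;F\longrightarrow\K[t]/(M),
\]
which is applied to vectors coordinatewise.

Let $\mathcal T$ be the set of triples $(A,B,D)\in\K[t]^3$ such that $AD=M$, $D$ is monic and $\deg B<\deg D$. Attach to such a triple the series and the lattice
\begin{equation}\label{deftheta}
\Theta:=\frac{A\cdot\Lambda(P)+B}{D}\qquad\text{and}\qquad L:=\K[t]\cdot(A,-B)+\K[t]\cdot(0,D).
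\end{equation}
The lattice $L$ contains $(M,0)$ and $(0,M)$, so it makes sense to ask whether a vector defined modulo $M$ belongs to it. The triple is said to be
\begin{itemize}
\item[\textbf{(I)}] \emph{of the first kind} if $X\iota(\bu)+Y\iota(\bv)\in L$ for some basis $(\bu,\bv)$ of $F^2$ and some nonzero $X,Y\in\K[t]$ with $\deg X+\deg Y\le N$;
\item[\textbf{(II)}] \emph{of the second kind} if $Z\iota(\bu)\in L$ for some nonzero $\bu\in F^2$ and some nonzero $Z\in\K[t]$ with $\deg Z\le z$.
\end{itemize}

\begin{prop}[Finite criterion for a large Littlewood constant]\label{criterion}
If a triple in $\mathcal T$ is of neither kind, then the series $\Theta$ in~\eqref{deftheta} satisfies $\m_P(\Theta)\ge2^{-h}$.
\end{prop}

\begin{proof}
Assume that $\m_P(\Theta)<2^{-h}$. By~\eqref{defmbis}, there exist $j\ge0$ and $Q,R\in\K[t]$ with $Q\neq0$ such that
\begin{equation}\label{bad}
\deg Q+\deg(P^jQ\Theta-R)\;\le\;-h-1 .
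\end{equation}
It has to be shown that the triple is of one of the two kinds.

\medskip\noindent$\bullet$ Put $\Gamma:=t^j\Lambda$ and
\[
V:=AQ,\qquad U:=DR-P^jQB,\qquad E:=V\cdot\Gamma(P)-U=D\cdot(P^jQ\Theta-R).
\]
Then $V\neq0$ and
\begin{equation}\label{inL}
(P^jV,\,U)\;=\;P^jQ\cdot(A,-B)+R\cdot(0,D)\;\in\;L .
\end{equation}
Let $a:=\deg V$ and $b:=N-a$. Since $\deg A+\deg D=md$, inequality~\eqref{bad} reads $\deg E\le b$.

\medskip\noindent$\bullet$ The series $\Gamma$ is irrational because $\m_t(\Lambda)>0$. Let $U_n/V_n$ be its convergents, which are defined over $\kk$. For $n\ge-1$, set
\[
\delta_n:=\deg V_n(P)\qquad\text{and}\qquad E_n:=V_n(P)\cdot\Gamma(P)-U_n(P).
\]
Thus $\delta_{-1}=-\infty$ and $\delta_0=0$, and~\eqref{cf} gives $\deg E_n=-\delta_{n+1}$. By~\eqref{defmbis} and~\eqref{cf}, the assumption on $\Lambda$ implies that $\deg V_{n+1}-\deg V_n\le w$ for $n\ge0$. Hence
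\begin{equation}\label{gaps}
\delta_{n+1}-\delta_n\;\le\;wd\qquad(n\ge0).
\end{equation}

Let now $n\ge0$ be the least integer such that $a-b\le\delta_n+\delta_{n+1}$. Then
\begin{equation}\label{choicen}
\delta_{n-1}+\delta_n\;<\;a-b\;\le\;\delta_n+\delta_{n+1}.
\end{equation}
By the first relation in~\eqref{cf}, there exist $X,Y\in\K[t]$, not both zero, such that
\begin{equation}\label{XY}
(V,U)\;=\;X\cdot\big(V_{n-1}(P),U_{n-1}(P)\big)+Y\cdot\big(V_n(P),U_n(P)\big).
\end{equation}
In particular, $E=XE_{n-1}+YE_n$. As $V_{n-1}(P)E_n-V_n(P)E_{n-1}=\pm1$, Cramer's rule yields
\[
\pm X=VE_n-E\,V_n(P)\qquad\text{and}\qquad\pm Y=VE_{n-1}-E\,V_{n-1}(P).
\]
In view of~\eqref{choicen}, it follows that
\begin{align*}
\deg X&\;\le\;\max\{a-\delta_{n+1},\,b+\delta_n\}\;=\;b+\delta_n\;=:\;x,\\
\deg Y&\;\le\;\max\{a-\delta_n,\,b+\delta_{n-1}\}\;=\;a-\delta_n\;=:\;y .
\end{align*}
Here $x+y=N$. Moreover, \eqref{gaps} and~\eqref{choicen} give $y-x\le\delta_{n+1}-\delta_n\le wd$ and, when $n\ge1$, also $x-y<\delta_n-\delta_{n-1}\le wd$. Therefore
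\begin{equation}\label{balanced}
y\le z\quad\text{in all cases},\qquad\text{and}\qquad x\le z\quad\text{when }n\ge1 .
\end{equation}

\medskip\noindent$\bullet$ Let $\bu,\bv\in F^2$ be the reductions modulo $g$ of $(t^jV_{n-1},U_{n-1})$ and of $(t^jV_n,U_n)$. Their determinant is $\pm t^j$. This is nonzero in $F$ since $g$ is irreducible of degree at least $2$, so $(\bu,\bv)$ is a basis. From~\eqref{inL} and~\eqref{XY},
\[
X\iota(\bu)+Y\iota(\bv)\;\in\;L .
\]
If $XY\neq0$, the triple is of the first kind. If $X=0$, it is of the second kind by~\eqref{balanced}. Finally, if $Y=0$, then $n\ge1$, because~\eqref{XY} gives $Y=V\neq0$ when $n=0$. The triple is then again of the second kind by~\eqref{balanced}.
\end{proof}

\section{Counting the Lattices which Contain a Short Vector}\label{sec3}

\subsection{The Proportion of Triples of Each Kind}

The cardinality of $\mathcal T$ is
\begin{equation}\label{sigma}
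\sigma\;:=\;\sum_{D\mid M}q^{\deg D}\;=\;q^{md}\sum_{D\mid M}q^{-\deg D}.
\end{equation}
By the Hermite normal form, the map $(A,B,D)\mapsto L$ is a bijection from $\mathcal T$ onto the set of rank two submodules of $\K[t]^2$ whose determinant is $M$ up to a nonzero constant. Triples and lattices are identified accordingly. The group $\mathrm{GL}_2(\K[t])$ permutes these lattices.

\begin{lem}[Number of lattices containing a given vector]\label{incidence}
A vector $\bx\in\K[t]^2$ belongs to exactly $\sum_Dq^{\deg D}$ lattices of $\mathcal T$, where $D$ runs over the divisors of $M$ which divide both coordinates of $\bx$.
\end{lem}

\begin{proof}
Both the number of lattices and the sum are invariant under the action of $\mathrm{GL}_2(\K[t])$ on $\bx$. One may thus assume that $\bx=(0,C)$. This vector lies in the lattice of $(A,B,D)$ precisely when $D\mid C$, and each $D$ occurs in $q^{\deg D}$ triples.
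\end{proof}

\begin{prop}[Proportions of unsuitable triples]\label{count}
Let $\rho_1$ and $\rho_2$ be the proportions of triples in $\mathcal T$ which are of the first and of the second kind, respectively. Then
\begin{equation}\label{rho1}
\rho_1\;\le\;\frac{md}{2}\cdot\frac{r}{r-1}\cdot\frac{q}{q-1}\cdot\frac{r^{3m-2}}{q^{h}}
\end{equation}
and
\begin{equation}\label{rho2}
\rho_2\;\le\;(r^m+1)\cdot\min\left\{\frac{\tau(M)}{q^{((m-w)d+h+1)/2}}\,,\;\frac{md}{q}\right\}.
\end{equation}
\end{prop}

\begin{proof}
$\bullet$ Given a basis $(\bu,\bv)$ of $F^2$ and an integer $0\le y\le N/2$, let $\mathcal B(\bu,\bv;y)$ be the set of lattices in $\mathcal T$ which contain a vector $X\iota(\bu)+Y\iota(\bv)$ with
\begin{equation}\label{box}
\deg X\le N-y,\qquad\deg Y\le y,\qquad Y\neq0 .
\end{equation}
Every lattice of the first kind lies in one of these sets. Indeed, in~(I), one may exchange $(X,\bu)$ and $(Y,\bv)$ so that $\deg Y\le\deg X$, and then take $y=\deg Y$.

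The matrix with rows $\iota(\bu)$ and $\iota(\bv)$ is invertible modulo $M$. A divisor $D$ of $M$ therefore divides both coordinates of $X\iota(\bu)+Y\iota(\bv)$ if and only if it divides $X$ and $Y$. No pair~\eqref{box} has this property when $\deg D>y$. When $\deg D\le y$, at most $q^{N+2-2\deg D}$ pairs have it, since $y\le N-y$. Furthermore, each lattice in $\mathcal B(\bu,\bv;y)$ arises from at least $q-1$ pairs, because $(X,Y)$ can be multiplied by any element of $\K^\times$. From Lemma~\ref{incidence} and from~\eqref{sigma},
\begin{equation}\label{onebox}
(q-1)\cdot\#\mathcal B(\bu,\bv;y)\;\le\;\sum_{D\mid M}q^{N+2-\deg D}\;=\;\sigma\,q^{N+2-md}\;=\;\sigma\,q^{1-h}.
\end{equation}

\medskip\noindent$\bullet$ The set $\mathcal B(\bu,\bv;y)$ is unchanged under the substitutions
\[
(\bu,\bv)\;\longmapsto\;\big(\alpha\bu,\;\alpha(\lambda\bv+\mu\bu)\big),\qquad\text{where }\alpha\in F^\times,\ \lambda\in\kk^\times,\ \mu\in\kk .
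\]
Indeed, $\iota(\alpha)$ is a unit modulo $M$, and the map $(X,Y)\mapsto(X+\mu Y,\lambda Y)$ permutes the pairs~\eqref{box}. These substitutions form a group of order $(r^m-1)(r-1)r$, which acts freely on the $(r^{2m}-1)(r^{2m}-r^m)$ bases of $F^2$. The number of orbits is
\[
\frac{(r^{2m}-1)\,r^{m-1}}{r-1}\;<\;\frac{r^{3m-1}}{r-1}\cdotp
\]
Since $N\le md-2$, the integer $y$ takes at most $md/2$ values. Together with~\eqref{onebox}, this proves~\eqref{rho1}.

\medskip\noindent$\bullet$ Condition~(II) is unaffected when $\bu$ is multiplied by an element of $F^\times$. It is thus enough to consider the $r^m+1$ vectors $(0,1)$ and $(1,\beta)$, where $\beta\in F$. For each of them, $\iota(\bu)$ lifts to a vector of $\K[t]^2$ with a coordinate equal to $1$, and some element of $\mathrm{GL}_2(\K[t])$ maps this lift to $(0,1)$. Now the lattice of $(A,B,D)$ contains a vector $(0,Z)$ with $Z\neq0$ and $\deg Z\le z$ if and only if $\deg D\le z$. Hence
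\[
\rho_2\;\le\;(r^m+1)\cdot\frac{S}{\sigma},\qquad\text{where}\qquad S:=\sum_{D\mid M,\ \deg D\le z}q^{\deg D}.
\]
The inequalities $S\le\tau(M)q^z$ and $\sigma\ge q^{md}$ give the first bound in~\eqref{rho2}, in view of~\eqref{params}.

For the second bound, note that $z<md$ because $m\ge w$. Each $D$ occurring in $S$ therefore divides $M/\pi$ for some irreducible factor $\pi$ of $M$. There are at most $md$ such factors and, for each of them,
\[
\sum_{D\mid M/\pi}q^{\deg D}\;=\;q^{-\deg\pi}\sum_{D\mid M/\pi}q^{\deg(\pi D)}\;\le\;\frac{\sigma}{q}\cdotp
\]
Thus $S\le md\,\sigma/q$, which completes the proof.
\end{proof}

\subsection{The Number of Divisors of the Determinant}

\begin{lem}[Divisor bounds]\label{divisors}
One always has $\tau(M)\le q^d$. If $r$ is odd and $m=3$, then $g$ can be chosen so that $\tau(M)\le q^{(d+1)/2}$.
\end{lem}

\begin{proof}
Let $\pi$ run over the irreducible factors of $M$, with multiplicities $e_\pi$. Through $\iota$, the field $\K[t]/(\pi)$ is an extension of $F$. Thus $q^{\deg\pi}=r^{mn_\pi}$ for some integer $n_\pi\ge1$. Since $\sum_\pi e_\pi\deg\pi=md$,
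\[
q^d\;=\;\prod_\pi r^{e_\pi n_\pi},\qquad\text{while}\qquad\tau(M)\;=\;\prod_\pi(e_\pi+1).
\]
The first claim follows from the inequality $e+1\le2^e$.

Let now $r$ be odd and $m=3$. For integers $e,n\ge1$, one has $e+1\le r^{en/2}$ unless $r=3$ and $e=n=1$, in which case $e+1=(2/\sqrt3)\,r^{en/2}$. This settles the case $r\ge5$.

When $r=3$, an exceptional factor satisfies $q^{\deg\pi}=27$, and $\K[t]$ contains at most $27$ monic polynomials with this property. There are eight monic irreducible cubics $g$ over $\F_3$, and the corresponding polynomials $g(P)$ are pairwise coprime. One of them therefore has at most three exceptional factors. For this choice,
\[
\tau(M)\;\le\;(2/\sqrt3)^3\,q^{d/2}\;<\;\sqrt3\,q^{d/2}\;\le\;q^{(d+1)/2}.\qedhere
\]
\end{proof}

\section{A Laurent Series of Paperfolding Type}\label{sec4}

To make the exponents in Theorem~\ref{mainthm} independent of $\ell$, an initial series is needed for which $w$ does not depend on $\ell$. The auxiliary series below serves this purpose. It is a variant of those in~\cite{AB,LS}. The two ideas used to study it, a descent along $t\mapsto t^2$ and an obstruction provided by a quadratic nonresidue, come from these papers.

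Let $\ell$ be an odd prime and let $c\in\F_\ell^\times$ be a nonsquare. The series
\begin{equation}\label{deflambda}
\Lambda(t)\;:=\;\sum_{n=0}^{\infty}\frac{t^{2^n}}{(t^2-c)(t^4-c)\cdots(t^{2^{n+1}}-c)}
\end{equation}
converges in $\F_\ell((t^{-1}))$ and satisfies
\begin{equation}\label{funceq}
(t^2-c)\cdot\Lambda(t)\;=\;\Lambda(t^2)+t .
\end{equation}

\begin{lem}[The initial series]\label{initial}
Over $\F_\ell$, the series~\eqref{deflambda} satisfies $\m_t(\Lambda)\ge2^{-2}$.
\end{lem}

\begin{proof}
Write the reduced denominator of $f\in\F_\ell(t)$ as $t^iW$ with $W(0)\neq0$, and set $\nu(f):=i+2\deg W$. It is enough to show that
\begin{equation}\label{claim}
\deg(\Lambda-f)\;\ge\;-\nu(f)-2\qquad\text{for all }f\in\F_\ell(t).
\end{equation}
Indeed, a fraction $f=R/(t^jQ)$ has $\nu(f)\le j+2\deg Q$, so that~\eqref{claim} gives $\deg Q+\deg(t^jQ\Lambda-R)\ge-2$.

Assume for a contradiction that $\deg(\Lambda-f)\le-\nu(f)-3$ for some $f$, and choose such an $f$ with $\nu(f)$ minimal.

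\medskip\noindent$\bullet$ Put $f_1:=(t^2-c)f-t$. By~\eqref{funceq},
\begin{equation}\label{f1}
\deg\big(\Lambda(t^2)-f_1(t)\big)\;\le\;-\nu(f)-1 .
\end{equation}
The same bound holds with $-t$ in place of $t$, and hence for the difference $f_1(t)-f_1(-t)$. The product of this difference with $t^iW(t)W(-t)$ is thus a polynomial of negative degree, so it vanishes. As $\ell$ is odd, $f_1(t)=f_2(t^2)$ for some $f_2\in\F_\ell(t)$.

\medskip\noindent$\bullet$ Write $f_2=G/H$ with $G$ and $H$ coprime, so that
\[
f\;=\;\frac{G(t^2)+tH(t^2)}{(t^2-c)\,H(t^2)}\cdotp
\]
The numerator is coprime to $H(t^2)$. Its remainder modulo the irreducible polynomial $t^2-c$ is $G(c)+tH(c)$, which is nonzero because $G$ and $H$ have no common root. The fraction is therefore reduced, and $\nu(f)=2\nu(f_2)+4$.

Inequality~\eqref{f1} now reads $2\deg(\Lambda-f_2)\le-2\nu(f_2)-5$. Since degrees are integers or $-\infty$, it implies that $\deg(\Lambda-f_2)\le-\nu(f_2)-3$. This contradicts the minimality of $\nu(f)$.
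\end{proof}

\section{Completion of the Proofs of the Main Theorems}\label{sec5}

By Proposition~\ref{criterion}, it suffices in each case to choose the data of Section~\ref{setup} so that $\rho_1+\rho_2<1$.

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Take $\kk=\F_\ell$ and let $\Lambda$ be the series~\eqref{deflambda}. Then $r=\ell$, and $w=2$ is admissible by Lemma~\ref{initial}. Both $r/(r-1)$ and $q/(q-1)$ are at most $3/2$.

\medskip\noindent$\bullet$ \textbf{Part (a).} Take $m=3$ and choose $g$ as in Lemma~\ref{divisors}. Since $q^h\ge5\ell^7d$, inequality~\eqref{rho1} gives
\[
\rho_1\;\le\;\frac{3d}{2}\cdot\frac94\cdot\frac{\ell^7}{q^h}\;\le\;\frac{27}{40}\cdotp
\]
The first bound in~\eqref{rho2} gives
\[
\rho_2\;\le\;(\ell^3+1)\cdot\frac{q^{(d+1)/2}}{q^{(d+h+1)/2}}\;=\;\frac{\ell^3+1}{q^{h/2}}\;\le\;\frac{\ell^3+1}{\sqrt{5\ell^7}}\;\le\;\frac{28}{\sqrt{5\cdot3^7}}\;<\;\frac{11}{40}\cdotp
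\]
Hence $\rho_1+\rho_2<1$.

\medskip\noindent$\bullet$ \textbf{Part (b).} Take $h=1$ and $m=2$, and let $g$ be any monic irreducible quadratic over $\F_\ell$. Since $q\ge3\ell^4d$, inequality~\eqref{rho1} and the second bound in~\eqref{rho2} give
\[
\rho_1\;\le\;\frac94\cdot\frac{\ell^4d}{q}\;\le\;\frac34\qquad\text{and}\qquad\rho_2\;\le\;(\ell^2+1)\cdot\frac{2d}{q}\;\le\;\frac{2(\ell^2+1)}{3\ell^4}\;\le\;\frac{20}{243}\cdotp
\]
Hence $\rho_1+\rho_2<1$, and some series $\Theta$ satisfies $\m_P(\Theta)\ge1/2$. Equality holds by~\eqref{upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{transfer}]
Take $m=w+2\ge3$ and let $g\in\kk[t]$ be any monic irreducible polynomial of degree $m$. The assumption reads $q^h\ge4md\,r^{3m-2}$. As $r/(r-1)$ and $q/(q-1)$ are at most $2$, inequality~\eqref{rho1} gives $\rho_1\le1/2$.

The assumption also implies that $q^{h+1}\ge24\,r^{2m}$. Since $\tau(M)\le q^d$ by Lemma~\ref{divisors}, the first bound in~\eqref{rho2} yields
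\[
\rho_2\;\le\;\frac{r^m+1}{q^{(h+1)/2}}\;\le\;\frac{2}{\sqrt{24}}\;<\;\frac12\cdotp
\]
Hence $\rho_1+\rho_2<1$, which concludes the proof.
\end{proof}

\end{document}
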